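\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\T{\mathbb{T}}
\def\K{\mathcal{K}}\def\LL{\mathcal{L}}\def\QQ{\mathcal{Q}}\def\DD{\mathcal{D}}
\def\g{\mathfrak{g}}\def\ti{\mathfrak{t}}\def\s{\mathfrak{s}}\def\kk{\mathfrak{k}}
\def\one{\mathbf{1}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{1}{n}{#1}_{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The second homotopy group of spaces of commuting $n$-tuples]{The second homotopy group of spaces of commuting $n$-tuples in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

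\begin{abstract}
We determine $\pi_2(\Hom(\Z^n,G))$ for every compact Lie group $G$, every $n$ and every base point. It is the sum of a free abelian group and an elementary abelian $2$-group, both described by root data. If $G$ is simple and not of symplectic type, then the component of the trivial homomorphism has $\pi_2\cong\Z^{\binom n2}$. For simply--connected simple $G$ and all $n$ we also compute the second homotopy group of the quotient of this component by conjugation, and the effect of the quotient map. This extends a theorem of Adem, G\'omez and Gritschacher from pairs to arbitrary tuples.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and $n\geqslant1$. The commuting $n$-tuples in $G$ form a closed subspace $\Hom(\Z^n,G)\subseteq G^n$, and its quotient $\Rep(\Z^n,G)$ by conjugation parametrizes flat $G$-bundles on the $n$-torus. These spaces are usually singular and often disconnected. A subscript $\one$ will indicate the component of the trivial homomorphism. For connected $G$, Borel, Friedman and Morgan \cite{BFM} studied the components when $n\leqslant3$, and G\'omez, Pettet and Souto \cite{GPS} proved that $\pi_1(\Hom(\Z^n,G)_\one)\cong\pi_1(G)^n$.

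The second homotopy group was taken up by Adem, G\'omez and Gritschacher. For $G$ simply--connected and simple, their main theorem \cite[Theorem 1.2]{AGG} states that $\pi_2(\Hom(\Z^2,G))$ and $\pi_2(\Rep(\Z^2,G))$ are infinite cyclic, and that the quotient map multiplies by the Dynkin index $D$, the least common multiple of the coroot integers. For $n\geqslant3$ they found the rank of $\pi_2$. They obtained the group itself for $SU(m)$ and $Sp(k)$, where all isotropy groups are connected and the quotient map is an isomorphism on $\pi_2$ \cite[Theorems 1.4 and 1.5]{AGG}. Later work identified the primes at which the homology of $\Hom(\Z^n,G)_\one$ has torsion \cite{KT,GH}. To our knowledge, $\pi_2$ has remained unknown for the spin and exceptional groups when $n\geqslant3$. In this article we extend all three assertions of the theorem on pairs to every $n$.

\begin{theorem}\label{thm:A}
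Let $G$ be a compact connected Lie group whose Lie algebra has $s$ simple factors, of which $c$ are isomorphic to some $\mathfrak{sp}(k)$, $k\geqslant1$. Then
\[
\pi_2(\Hom(\Z^n,G)_\one)\cong\Z^{s\binom n2}\oplus(\Z/2)^{c\left(2^n-1-n-\binom n2\right)}.
\]
\end{theorem}

This is a special case of a result with no hypothesis on the group or the component. Given $\rho\colon\Z^n\to G$, decompose $[\g,\g]$ into minimal $\rho$-invariant ideals, and let $s(\rho)$ count those that contain a non-zero fixed vector. In Section \ref{sec:algebra} we read off from the adjoint representation a finite $\F_2$-vector space $C(\rho)$, defined by quadratic parity conditions, and a homomorphism $\theta$ from $C(\rho)$ to a finite group, given by multiplying Weyl reflections.

\begin{theorem}\label{thm:B}
For every compact Lie group $G$ and every $\rho\in\Hom(\Z^n,G)$,
\[
\pi_2(\Hom(\Z^n,G),\rho)\cong\Z^{s(\rho)\binom n2}\oplus\ker(\theta|_{C(\rho)}).
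\]
In particular, the torsion subgroup is annihilated by $2$. It vanishes if $n\leqslant2$.
\end{theorem}

Finding the kernel is a finite calculation for each $\rho$. Corollary \ref{cor:orth} carries it out for all components in the orthogonal and spin cases. We do not tabulate it for the non-identity components of other groups.

The quotient space has much more torsion. Let $\gb kq$ be the number of $k$-dimensional subspaces of $\F_q^n$, and put $I_k=\prod_{i=0}^{k-1}(2^n-2^i)$. Define
\begin{align*}
\sigma_{2\ell+1}&=2^{n-\ell+1}I_{\ell-1}/\ell!\,,\qquad
\sigma_{2\ell}=2^{2n-\ell+2}I_{\ell-2}/\ell!\ \ (\ell\text{ even}),\qquad \sigma_{2\ell}=0\ \ (\ell\text{ odd}),\\
\tau_7&=8^{n-2}\gb22+28\cdot2^{n-4}\gb42+13888\cdot2^n\gb62,\\
\tau_8&=\gb22+35\cdot4^{n-2}\gb42+13888\gb62+2(I_8+135I_7)/|W(E_8)|.
\end{align*}

\begin{theorem}\label{thm:C}
Let $G$ be a simply--connected simple compact Lie group and $n\geqslant2$. The map
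\[
\pi_2(\Hom(\Z^n,G)_\one)\to\pi_2(\Rep(\Z^n,G)_\one)
\]
is injective, and its cokernel $\QQ_n(G)$ is given by Table \ref{table:main}. If $G$ is not isomorphic to any $Sp(k)$, the map has the form
\[
\Z^{\binom n2}\to\Z^{\binom n2}\oplus\mathcal T,\qquad v\mapsto(Dv,0),
\]
where the finite group $\mathcal T$ is determined by $\QQ_n(G)\cong(\Z/D)^{\binom n2}\oplus\mathcal T$.
\end{theorem}

\begin{table}[ht]
\centering\def\arraystretch{1.35}
\begin{tabular}{|c|c||c|c|c|c|}\hline
$G$&$D$&$\Z/2$&$\Z/4$&$\Z/3$&$\Z/5$\\\hline\hline
$SU(m)$, $Sp(k)$&1&0&0&0&0\\
$Spin(m)$, $m=7,8$&2&$\sigma_m$&0&0&0\\
$Spin(9)$&2&$\sigma_9+\gb22$&0&0&0\\
$Spin(10)$&2&$2^{n-2}\gb22$&0&0&0\\
$Spin(m)$, $m\geqslant11$&2&$\sigma_m+2^n-1-n$&0&0&0\\
$G_2$&2&$\gb22$&0&0&0\\
$F_4$&6&$\gb22+35\gb42$&0&$\gb23$&0\\
$E_6$&6&$\gb22$&0&$3^{n-2}\gb23$&0\\
$E_7$&12&$\tau_7-\binom n2$&$\binom n2$&$\gb23$&0\\
$E_8$&60&$\tau_8-\binom n2$&$\binom n2$&$\binom n2+234\gb43$&$\gb25$\\\hline
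\end{tabular}
\vspace{8pt}
\caption{The number of cyclic summands of each order in $\QQ_n(G)$.}\label{table:main}
\end{table}

For example, $\pi_2(\Rep(\Z^3,E_8)_\one)\cong\Z^3\oplus(\Z/2)^4\oplus(\Z/5)^{28}$. By the deformation retraction of \cite{PS}, Theorems \ref{thm:A} and \ref{thm:B} also cover real and complex reductive groups, upon passing to a maximal compact subgroup.

Our method is to write each component of $\Hom(\Z^n,G)$ as the quotient of a $2$-connected space by a discrete group whose isotropy groups are finite Weyl groups. Then $\pi_2$ measures the failure of a reflection group to be presented by the conjugation relations among its reflections. Such presentations were studied for extended affine Weyl groups by Azam and Shahsanaei \cite{AS} and Hofmann \cite{H1,H2}. Our Proposition \ref{prop:kernel} is a version of their results, proved here in the form we need. Theorems \ref{thm:A} and \ref{thm:B} do not depend on \cite{AGG}, while Theorem \ref{thm:C} uses the results quoted above.

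Section \ref{sec:orbit} gives a formula for $\pi_2$ of an orbit space, and Section \ref{sec:model} applies it to commuting tuples. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:algebra}. In Section \ref{sec:quotient} we find a presentation of $\QQ_n(G)$, which we evaluate for the spin groups in Section \ref{sec:spin} and for the exceptional groups in Section \ref{sec:exc}.

\section{Orbit spaces of $2$-connected complexes}\label{sec:orbit}

Let a discrete group $R$ act on a space $Z$. Let $\hat R(Z)$ be the group with a generator $\hat g$ for each $g\in R$ that has a fixed point, and with relations
\[
\hat g\hat h\hat g^{-1}=\widehat{ghg^{-1}},\qquad\hat g\hat h=\widehat{gh}\ \text{ if }Z^g\cap Z^h\neq\emptyset.
\]
By the first relation the kernel of $\hat R(Z)\to R$ is central. The next result is close to work of Armstrong \cite{Ar} on $\pi_1(Z/R)$ and of Putman \cite{Pu}, who obtained a presentation of $R$ of this kind when $Z/R$ is $2$-connected.

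\begin{proposition}\label{prop:orbit}
Let $Z$ be $2$-connected and equivariantly homotopy equivalent to an $R$-CW-complex. Suppose that the isotropy groups generate $R$ and that every non-empty $Z^g$ is path--connected. Then $Z/R$ is simply--connected, and $\pi_2(Z/R)\cong\ker(\hat R(Z)\to R)$, naturally in $Z$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is an $R$-CW-complex, with $1$-skeleton $Y$. The lifts of elements of $R$ to the universal covering tree $\tilde Y$ form an extension $1\to U\to\Pi\to R\to1$, where $U=\pi_1(Y)$. Let $\Pi_0\leqslant\Pi$ be generated by the vertex stabilizers. By Bass--Serre theory \cite[I.4--I.5]{Se}, $\Pi/\Pi_0$ is the free group $\pi_1(Y/R)$, the graph $\tilde Y/\Pi_0$ is a tree, and $\Pi_0$ is the amalgam of the vertex stabilizers along a lift of this tree. Our hypothesis gives $\Pi=\Pi_0U$. Hence $\pi_1(Y)$ maps onto $\pi_1(Z/R)$. This map factors through $\pi_1(Z)$, so $Z/R$ is simply--connected.

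The sequence $C_3(Z)\to C_2(Z)\to H_1(Y)\to0$ is exact. Taking coinvariants we find
\[
H_2(Z/R)=\ker\bigl(U/[\Pi,U]\to(\Pi/\Pi_0)^{\rm ab}\bigr).
\]
Put $J=(U\cap\Pi_0)/[\Pi_0,U]$. The group $U/[\Pi_0,U]$ is a central extension of the free group $\Pi/\Pi_0$ by $J$, hence a direct product. Since $[\Pi,U]=[\Pi_0,U][U,U]$, we get $H_2(Z/R)=J$. It remains to identify $\Pi_0/[\Pi_0,U]$ with $\hat R(Z)$.

On each vertex stabilizer of the amalgam, send an element lying over $g\in R$ to $\hat g$. This defines a homomorphism $\Pi_0\to\hat R(Z)$. By the conjugation relations the same rule holds on all vertex stabilizers, so the homomorphism kills $[\Pi_0,U]$. Conversely, send $\hat g$ to a lift of $g$ that fixes a vertex of $\tilde Y$. Two such lifts are conjugate under $U$, as one sees by lifting an edge path in the connected graph $Y^g$. The assignment is thus well defined modulo $[\Pi_0,U]$. It respects the relations and is the required inverse.
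\end{proof}

\section{A $2$-connected model for a component of $\Hom(\Z^n,G)$}\label{sec:model}

\subsection{The set-up}
Fix $\rho\colon\Z^n\to G$, and let $K$ be the simply--connected group with Lie algebra $\kk=[\g,\g]$. The generators of $\Z^n$ induce commuting automorphisms $\rho_1,\dots,\rho_n$ of $K$. Let $A$ be the closed subgroup of $\operatorname{Aut}(K)$ that they generate, and put $H=K\rtimes A$. We regard the space of cocycles $Z^1(\Z^n,K)$ as the space of commuting tuples $(g_1\rho_1,\dots,g_n\rho_n)$ in $H$ with $g_i\in K$. Let $X$ be the component of $(\rho_1,\dots,\rho_n)$.

\begin{lemma}\label{lem:reduce}
$\pi_2(\Hom(\Z^n,G),\rho)\cong\pi_2(X)$.
\end{lemma}

\begin{proof}
The space $Z^1(\Z^n,G^0)$ is an open and closed neighborhood of $\rho$ in $\Hom(\Z^n,G)$. Consider its preimage under the universal covering $(\R^k\times K)^n\to(G^0)^n$. There the cocycle identities hold up to elements of a discrete group, so $Z^1(\Z^n,\R^k)\times Z^1(\Z^n,K)$ is open and closed in the preimage. The first factor is a vector space.
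\end{proof}

The group $K$ acts on $X$ by conjugation. Write $K_x$ for an isotropy group and $K_x^0$ for its identity component. Choose a maximal torus $S$ of $K^A$, with Lie algebra $\s$, and define
\[
F=\{(s_1\rho_1,\dots,s_n\rho_n)\mid s_i\in S\},\qquad N=\{g\in N_K(S)\mid g\cdot F=F\}.
\]
The next lemma follows the use of maximal tori of centralizers in \cite{BFM}.

\begin{lemma}\label{lem:torus}
The group $N/S$ is finite. For $x\in F$, the torus $S$ is maximal in $K_x$ and $N_x=N_{K_x}(S)$. Moreover $X=K\cdot F$, and points of $F$ that are conjugate under $K$ are conjugate under $N$.
\end{lemma}

\begin{proof}
The centralizer of $S$ in the Lie algebra of $K_x$ is independent of $x\in F$, hence equals $\s$. So $S$ is maximal in $K_x$. An element of $N_K(S)$ that moves one point of $F$ into $F$ belongs to $N$. This gives the formula for $N_x$ and, with conjugacy of maximal tori, the last assertion. If $\eta$ lies in the Lie algebra of $N$, then $\eta$ centralizes $S$ and $\eta-\rho_i\eta\in\s$. This vector is also orthogonal to the fixed space of $\rho_i$, so it is zero. Thus $\eta\in\s$.

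The set $K\cdot F$ is compact and connected, so it suffices to show that it contains every cocycle $y$ near a given $x\in F$. Put $H_i=Z_H(x_1,\dots,x_i)$ and suppose that the entries of $y$ lie in $H_{i-1}$. By the slice theorem, a small conjugation in $H_{i-1}$ achieves $Z_{H_{i-1}}(y_i)\leqslant H_i$. Then all entries of $y$ lie in $H_i$. By induction we may assume that they lie in $H_n$. These conjugations can be realized in $K$, because $H=K\cdot Z_H(y)$. Now the $y_ix_i^{-1}$ are commuting elements of $K_x$ near $1$. Their logarithms commute, so they can be conjugated into $S$ within $K_x$.
\end{proof}

Put $V=\R^n$, and let $\tilde F=\s\otimes V$ be the universal cover of $F$. Let $\Gamma$ be the group of pairs consisting of an element of $N/S$ and a lift to $\tilde F$ of its action on $F$. Write $\theta\colon\Gamma\to N/S$ for the projection. The group $\Gamma$ acts properly and cocompactly by isometries, though not always faithfully. We have $\Gamma_x\cong N_{K_x}(S)/S$, where $K_x$ refers to the image of $x$ in $F$.

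Decompose $\kk_\C$ under $S\times\Z^n$. If a character $(\alpha,e^{-2\pi iv})$ occurs, with $0\neq\alpha\in\s^*$ and $v\in V$, we call
\[
m=\{x\in\tilde F\mid\alpha(x)=v\}
\]
a \emph{mirror}. The roots of $K_x^0$ are the $\alpha$ for which such an equation holds at $x$. At the generic points of $m$ the group $K_x^0$ is constant and has semisimple rank one. Its Weyl reflection defines an involution $r_m\in\Gamma$ with fixed set $m$. For every $x$, the subgroup $R_x=\langle r_m\mid x\in m\rangle$ of $\Gamma_x$ is the Weyl group of $K_x^0$. Let $R\trianglelefteq\Gamma$ be generated by all $r_m$, and put
\[
\hat R=\langle\,\hat r_m\mid\hat r_m^2=1,\ \hat r_m\hat r_{m'}\hat r_m=\hat r_{r_m(m')}\,\rangle.
\]
The Coxeter relations follow from the relations of $\hat R$. Therefore $r_m\mapsto\hat r_m$ extends to a homomorphism $R_x\to\hat R$ for each $x$.

\subsection{The model}

\begin{theorem}\label{thm:model}
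We have $\pi_1(X)\cong\Gamma/R$ and $\pi_2(X)\cong\ker(\hat R\to\Gamma)$.
\end{theorem}

\begin{proof}
Let $Z=\{(gK_x^0,x)\}$, topologized as a quotient of $K\times\tilde F$. If $u\in N$ represents $\theta(\gamma)$, set $\gamma\cdot(gK_x^0,x)=(gu^{-1}K^0_{\gamma x},\gamma x)$. This is a proper action of $\Gamma$, and the isotropy group of $(gK_x^0,x)$ is $R_x$. By Lemma \ref{lem:torus} and the equality $K_x=N_xK_x^0$, conjugation induces a continuous bijection $Z/\Gamma\to X$. It is a homeomorphism since $Z/\Gamma$ is compact. All isotropy groups lie in $R$, so $Z/R\to X$ is a regular covering with group $\Gamma/R$.

Triangulate $\tilde F$ invariantly, so that each simplex is fixed pointwise by its stabilizer. On an open simplex $\sigma$ the group $K_x^0=K_\sigma^0$ is constant, and $Z$ is the homotopy colimit of the compact manifolds $K/K_\sigma^0$. In particular it has the equivariant homotopy type of a $\Gamma$-CW-complex. These manifolds are simply--connected and $\tilde F$ is contractible, so $Z$ is simply--connected. As $K$ is $2$-connected, the spectral sequence of the homotopy colimit gives
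\[
H_2(Z)=\operatorname{colim}H_2(K/K_\sigma^0)=\operatorname{colim}\pi_1(K_\sigma^0)=\pi_1(S)/\langle\alpha^\vee\rangle.
\]
Here $\alpha$ runs through all non-zero weights of $S$ on $\kk_\C$, each of which is a root of some $K_x^0$.

Let $\lambda\in\pi_1(S)$ have minimal length in its coset. Comparison with $\lambda\pm\alpha^\vee$ gives $|\alpha(\lambda)|\leqslant1$ for all $\alpha$. Thus, in a maximal torus of $K$ containing $S$, the coweight $\lambda$ is minuscule or zero. It lies in the coroot lattice because $K$ is simply--connected, and this lattice contains no minuscule coweight. So $\lambda=0$, and $Z$ is $2$-connected. (Compare the analogous fact about relative root systems in \cite[\S4]{BT}.)

An element $g\in R_x$ is a product of reflections of $R_x$ whose mirrors contain $\tilde F^g$, since pointwise stabilizers in a finite reflection group are generated by reflections. Hence $Z^g$ is the full preimage of $\tilde F^g$, and is connected. The same factorization shows that the lift of $g$ under $R_x\to\hat R$ is independent of $x$. These lifts define an inverse of the evident map $\hat R\to\hat R(Z)$. Now apply Proposition \ref{prop:orbit} to the action of $R$ on $Z$.
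\end{proof}

\section{Presentations by conjugation and the proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:algebra}

The non-zero weights of $S$ on $\kk_\C$ span $\s^*$, are permuted by their reflections, and pair integrally with their coroots. They therefore form a root system. Let $\Phi$ be its set of indivisible roots and $W$ its Weyl group. The weight spaces belonging to one irreducible factor generate a $\rho$-invariant ideal that commutes with the weight spaces of the other factors. It follows that $\Phi$ has $s(\rho)$ irreducible factors.

Move the origin of $\tilde F$ to a point that lies on a mirror for each simple root. Then $W=R_0$ lifts to $\hat R$. For $\alpha\in\Phi$ define
\[
E_\alpha=\{v\in V\mid\{\alpha=v\}\text{ is a mirror}\},\qquad L_\alpha=\Z E_\alpha,\qquad M_\alpha=\sum_{\beta\in\Phi}\alpha(\beta^\vee)L_\beta.
\]
These depend only on the $W$-orbit of $\alpha$, and $0\in E_\alpha=-E_\alpha$. Write $\hat r_{\alpha,v}$ for the generator attached to $\{\alpha=v\}$. The element $t_\alpha(v)=\hat r_{\alpha,v}\hat r_{\alpha,0}$ acts as translation by $\alpha^\vee\otimes v$. Thus $L_\alpha$ is discrete, and it is a lattice because it contains $\Z^n$. These translations permute the mirrors, so
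\[
E_\alpha+M_\alpha=E_\alpha,\qquad 2L_\alpha\subseteq M_\alpha\subseteq E_\alpha.
\]
Consequently the lattice $\LL=\bigoplus_{\alpha\text{ simple}}\alpha^\vee\otimes L_\alpha$ is $W$-invariant, $\alpha(\LL)=M_\alpha$, and $\hat R$ acts through $\LL\rtimes W$. The orbits of mirrors with direction in $W\alpha$ correspond to the points of the subset $\bar E_\alpha=E_\alpha/M_\alpha$ of the $\F_2$-vector space $L_\alpha/M_\alpha$.

We identify subsets of $\bar E_\alpha$ with vectors in $\F_2^{\bar E_\alpha}$ and define
\[
C_\alpha=\Bigl\{B\subseteq\bar E_\alpha\Bigm|\sum_{v\in B}f(v)=0\text{ for all polynomials }f\colon L_\alpha/M_\alpha\to\F_2\text{ of degree}\leqslant2\Bigr\}.
\]
Let $C(\rho)=\bigoplus C_\alpha$, with one summand for each $W$-orbit of roots. Counting the generators in each orbit modulo $2$ gives a homomorphism $\epsilon\colon\hat R\to\bigoplus\F_2^{\bar E_\alpha}$.

\begin{proposition}\label{prop:kernel}
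The central subgroup $\K=\ker(\hat R\to\LL\rtimes W)$ is finitely generated of rank $s(\rho)\binom n2$, and $\epsilon$ maps its torsion subgroup isomorphically onto $C(\rho)$.
\end{proposition}

\begin{proof}
The group $\hat R$ is a product over the irreducible factors, so assume that $\Phi$ is irreducible. We have $\hat R=\hat\LL\rtimes W$, where $\hat\LL$ is generated by the $t_\alpha(v)$ and is a central extension of $\LL$ by $\K$. Let $b\colon\Lambda^2\LL\to\K$ be the commutator pairing and $\K_0$ its image. We write abelian groups additively.

\emph{Step 1: $\K_0$ is generated by $\binom n2$ elements.} For $\lambda\in\LL$, $\delta\in\Phi$, $v\in E_\delta$ and $u=\delta(\lambda)$ we have
\[
b(\lambda,\delta^\vee\otimes v)=\hat r_{\delta,v+u}\,\hat r_{\delta,u}\,\hat r_{\delta,0}\,\hat r_{\delta,v}.
\]
Thus $b(\lambda,\delta^\vee\otimes v)=b_\delta(\delta(\lambda),v)$ for a bilinear map $b_\delta\colon M_\delta\times L_\delta\to\K$, which depends only on the length of $\delta$. The displayed formula gives $b_\delta(u,u)=0$ for $u\in M_\delta$. Since $b$ is alternating, also $b_\delta(2v,v)=0$ for $v\in L_\delta$.

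Choose a basis $f_i$ of $L_\delta$ with $M_\delta=\bigoplus\Z c_if_i$ and $c_i\in\{1,2\}$. For each pair of distinct indices, ordered so that $c_i\leqslant c_j$, put $g^\delta_{ij}=b_\delta(c_if_i,f_j)$. The two identities and their polarizations give $b_\delta(c_if_i,f_i)=0$ and $b_\delta(c_jf_j,f_i)=-(c_j/c_i)g^\delta_{ij}$. So the $g_{ij}^\delta$ generate the image of $b_\delta$. This suffices if all roots have the same length.

Otherwise take $\alpha$ short and $\beta$ long, with $\alpha(\beta^\vee)=-1$ and $\beta(\alpha^\vee)=-k$. Then
\[
kL_\alpha\subseteq M_\beta\subseteq L_\beta\subseteq M_\alpha\subseteq L_\alpha.
\]
If $\delta$ lies in a subsystem $A_2$, then $M_\delta=L_\delta$. If not, then $k=2$, and $M_\alpha=L_\beta$ or $M_\beta=2L_\alpha$ according as $\delta$ is short or long. Hence we may use bases $e_i$ of $L_\alpha$ and $d_ie_i$ of $L_\beta$, where $d_i\in\{1,k\}$. Antisymmetry of $b$ gives $b_\alpha(u,v)=-b_\beta(kv,u)$ for $u\in L_\beta$ and $v\in L_\alpha$. If one of $d_i,d_j$ is $1$, say $d_i=1$, then $(u,v)=(e_i,e_j)$ shows that $g^\alpha_{ij}$ is a multiple of $g^\beta_{ij}$. If $d_i=d_j=k$, then $(u,v)=(ke_i,e_j)$ shows the reverse. We retain one generator for each pair.

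\emph{Step 2: $\K_0\cong\Z^{\binom n2}$.} Define an alternating map $\omega\colon\tilde F\times\tilde F\to\Lambda^2V$ by $\omega(\eta\otimes u,\eta'\otimes v)=(\eta,\eta')\,u\wedge v$. Let $\mathcal H=\tilde F\times\Lambda^2V$ be the Heisenberg group with product $(x,p)(y,q)=(x+y,p+q+\frac12\omega(x,y))$. For $x$ on the mirror $\{\delta=v\}$ we have, in $\mathcal H\rtimes W$,
\[
(x,0)s_\delta(x,0)^{-1}=(\delta^\vee\otimes v,0)s_\delta.
\]
The left side shows that these elements satisfy the relations of $\hat R$. The resulting homomorphism restricts to $a\colon\K\to\Lambda^2V$. With $\kappa_\delta=|\delta^\vee|^2/2$ we get $a(g^\delta_{ij})=\kappa_\delta c_i\,f_i\wedge f_j$. Thus the retained generators are a basis of $\K_0$, and $a$ is injective on $\K_0$.

\emph{Step 3: the quotient $\K/\K_0$.} We compute in the $W$-module $\hat\LL/\K_0$. If $\tau$ lies over $\lambda$, conjugating $\hat r_{\delta,v}$ by $\tau$ gives $t_\delta(v+\delta(\lambda))=t_\delta(v)+\tau-s_\delta\tau$. It follows that
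\begin{equation}\label{eq:t}
\tau-s_\delta\tau=t_\delta(\delta(\lambda)),\qquad t_\delta(v+u)=t_\delta(v)+t_\delta(u)\ \ (u\in M_\delta),\qquad t_\delta(2v)=2t_\delta(v).
\end{equation}
Also $t_\delta(-v)=-t_\delta(v)$. By the first identity, the $t_\delta(v)$ with $\delta$ simple generate a $W$-submodule, hence everything. Now $\LL$ is a direct sum over the simple roots, and $W$ centralizes $\K$. So every element of $\K/\K_0$ is a sum of expressions
\begin{equation}\label{eq:word}
t_\delta(v_1)+\dots+t_\delta(v_h),\qquad v_1+\dots+v_h=0,
\end{equation}
one for each root length. If $\epsilon$ kills \eqref{eq:word}, the $v_p\notin M_\delta$ can be paired off modulo $M_\delta$, and \eqref{eq:t} shows that the expression is zero. So $\epsilon$ is injective on $\K/\K_0$. Its image consists of the families of subsets $B_\delta\subseteq\bar E_\delta$ with even cardinality and sum zero. Indeed, given such a set, choose representatives $v_p$ and append an element of $M_\delta$ to make their sum vanish.

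\emph{Step 4: the torsion.} Since $\K_0$ has finite index, the torsion subgroup of $\K$ is $\ker a$. It is mapped isomorphically onto the subgroup of $\K/\K_0$ on which $a$ vanishes modulo $a(\K_0)$. The value of $a$ on the product $t_\delta(v_1)\cdots t_\delta(v_h)$ is $\kappa_\delta\sum_{p<q}v_p\wedge v_q$. Its $(i,j)$-component is a multiple of $a(g^\delta_{ij})$, except possibly when $c_i=c_j=2$. For a given pair this exception occurs for at most one root length, and then $g_{ij}^\delta$ is the generator retained in Step 1. So the condition is that, whenever $c_i=c_j=2$,
\[
0\equiv\sum_{p\neq q}v_{p,i}v_{q,j}\equiv\sum_pv_{p,i}v_{p,j}\pmod2.
\]
This says that the quadratic monomials on $L_\delta/M_\delta$ sum to zero over $B_\delta$.
\end{proof}

We identify $C(\rho)$ with the torsion subgroup of $\K$, and again write $\theta$ for the composite $\hat R\to\Gamma\to N/S$. Steps 3 and 4 provide an explicit word for each element of $C(\rho)$.

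\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:reduce} and Theorem \ref{thm:model}, the homotopy group is $\K\cap\ker\theta$. It has finite index in $\K$, so Proposition \ref{prop:kernel} gives its rank and torsion. If $n\leqslant2$, every function on $L_\alpha/M_\alpha$ has degree at most $2$, and $C(\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For trivial $\rho$ we have $N/S=W$, so $\theta$ is trivial on $\K$. Here $E_\alpha=\Z^n$. Moreover $M_\alpha=\Z^n$ unless all $\alpha(\beta^\vee)$ are even, which happens exactly for the long roots in a factor $C_k$, $k\geqslant1$. In that case $\bar E_\alpha=\F_2^n$ and $\dim C_\alpha=2^n-1-n-\binom n2$.
\end{proof}

The following case shows that $\theta$ cannot be omitted from Theorem \ref{thm:B}.

\begin{corollary}\label{cor:orth}
Let $G$ be $O(m)$, $SO(m)$ or $Spin(m)$, $m\geqslant3$. Let $\Sigma\subseteq\Hom(\Z^n,\pm1)$ be the set of characters with odd multiplicity in the representation $\R^m$ of $\Z^n$ given by $\rho$. Suppose that $\Sigma\neq\emptyset$, let $d$ be the codimension of its affine span, and write $m=|\Sigma|+2\ell$. Then $\pi_2(\Hom(\Z^n,G),\rho)$ is zero if $\ell=0$. Otherwise it is $\Z^{\binom n2}\oplus(\Z/2)^e$, where
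\[
e=\begin{cases}|\Sigma|(2^d-1)-d(n-d+1)-\binom d2&\text{if }\ell=1,\\2^d-1-d-\binom d2&\text{if }\ell=2,\\0&\text{if }\ell\geqslant3.\end{cases}
\]
If $\Sigma=\emptyset$, then $\rho$ lies in the identity component.
\end{corollary}

\begin{proof}
The representation deforms to the sum of a trivial $\R^{2\ell}$ and the lines $\chi\in\Sigma$. This settles the cases $\Sigma=\emptyset$ and $\ell=0$. Otherwise $S$ is the preimage of $SO(2)^\ell$ in $Spin(m)$ and $\Phi=B_\ell$. For long roots $E_\beta=\Z^n$, and for short roots $E_\alpha/\Z^n$ is a translate of $\Sigma$. The reflection in a short mirror over $\chi$ acts by $-1$ on the line $\chi$ and fixes the other lines, while the long reflections fix them all. So $\theta$ kills an element of $\K$ if and only if each $\chi$ occurs an even number of times.

If $\ell\geqslant2$, then $\bar E_\alpha\cong\Sigma$ and the kernel is $C_\beta$. Here $\bar E_\beta$ is a point for $\ell\geqslant3$, and $\bar E_\beta=\Z^n/2L_\alpha\cong\F_2^d$ for $\ell=2$. If $\ell=1$, then $\bar E_\alpha\cong\Sigma\times\F_2^d$. The kernel is the annihilator of the span of the quadratic functions and all functions of the first factor. This span has dimension $|\Sigma|+d(n-d+1)+\binom d2$.
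\end{proof}

\section{The quotient map}\label{sec:quotient}

From now on $G$ is simply--connected and simple, $\rho$ is trivial and $n\geqslant2$. Then $S=T$ is a maximal torus, $\tilde F=\ti^n$, and $\Gamma=R=\Lambda^n\rtimes W$, where $\Lambda$ is the coroot lattice. We abbreviate $\QQ=\QQ_n(G)$.

\begin{proof}[Proof of Theorem \ref{thm:C}, apart from Table \ref{table:main}]
For $Sp(k)$ the map is an isomorphism by \cite[Theorem 1.4]{AGG}. In general $\pi_2(G)=0=\pi_2(T/W)$. Hence, as in \cite{AGG}, the inclusions and projections of pairs of coordinates split off $\binom n2$ copies of the map for $n=2$, which is $D\colon\Z\to\Z$. If $G$ is not symplectic, the complementary summand of the source is zero by Theorem \ref{thm:A}.
\end{proof}

Call a point of $\ti^n$, and its image in $T^n$, \emph{regular} if it lies on no mirror. An element or subgroup of $\Gamma$ or $W$ is \emph{admissible} if it fixes a regular point of $\ti^n$ or $T^n$, respectively.

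\begin{lemma}\label{lem:presentation}
The group $\QQ$ is finite. Its $p$-primary part is the abelian group generated by the conjugacy classes $[\gamma]$ of admissible $p$-elements of $\Gamma$, with relations $[\gamma\gamma']=[\gamma]+[\gamma']$ whenever $\langle\gamma,\gamma'\rangle$ is an admissible $p$-group.
\end{lemma}

\begin{proof}
The projection $Z\to\ti^n$ induces the quotient map on $\Gamma$-orbits. Both $\hat R$ and $\hat R(\ti^n)$ are central extensions of $\Gamma$, so Proposition \ref{prop:orbit} identifies $\QQ$ with the cokernel of $\hat R\to\hat R(\ti^n)$. Thus $\QQ$ is generated by the finitely many conjugacy classes of torsion elements of $\Gamma$, subject to additivity on each $\Gamma_x$ and to $[r_m]=0$.

Let $\QQ'$ be presented in the same way using only admissible elements and subgroups. Write $\Gamma_x=R_x\rtimes\Omega_x$, where $\Omega_x$ stabilizes an open chamber of $R_x$ in $\ti$. It fixes a vector $\eta$ of this chamber, hence the regular point $x+(\varepsilon\eta,0,\dots,0)$ for small $\varepsilon>0$. We obtain $f_x\colon\Gamma_x\to\Omega_x\to\QQ'$. Suppose that $\gamma\in\Gamma_x$ fixes a regular point $y$. Then it fixes a generic linear combination of the coordinates of $y-x$, which lies in an open chamber of $R_x$. So $\gamma$ is conjugate in $\Gamma_x$ to an element of $\Omega_x$, and $f_x(\gamma)=[\gamma]$.

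Each isotropy group is generated by reflections and admissible elements, so $f_x$ restricts to $f_y$ whenever $\Gamma_y\leqslant\Gamma_x$. For any $\gamma\in\Gamma_x$, taking $y$ generic in its fixed space shows that $f_x(\gamma)$ is independent of $x$. The $f_x$ therefore define an inverse of $\QQ'\to\QQ$.

Finally, by the focal subgroup theorem, a homomorphism from a Sylow $p$-subgroup of a finite group $\Omega$ to an abelian $p$-group extends to $\Omega$ if it is constant on $\Omega$-conjugates. The value of the extension on an element is its value on the $p$-part of that element. This gives the presentation of the $p$-primary part.
\end{proof}

Let $P$ be the weight lattice and $\T=\R/\Z$, so that $T^n=\Hom(P,\T^n)$. For $w\in W$ put $Y_w=(1-w)\ti^*$. The parabolic subsystem $\Phi_w=\Phi\cap Y_w$ spans $Y_w$, and $w$ is an elliptic element of its Weyl group, that is, it has no eigenvalue $1$ on $Y_w$. The lattice $P$ projects onto the weight lattice $P_w$ of $\Phi_w$, so $(1-w)P=(1-w)P_w$. Define
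\[
B_w=\Z\Phi_w/(1-w)P_w\ \subseteq\ A_w=(P\cap Y_w)/(1-w)P_w.
\]
These groups are annihilated by the order of $w$, and $|B_w|=\det(1-w|_{Y_w})/[P_w:\Z\Phi_w]$.

Torsion elements of $\Gamma$ over $w$, up to conjugation by $\Lambda^n$, correspond through their fixed spaces to the components of $(T^w)^n$. Since $A_w$ is dual to $\pi_0(T^w)$, this yields:

\begin{lemma}\label{lem:classes}
The admissible conjugacy classes of $\Gamma$ over the class of $w$ correspond to the $Z_W(w)$-orbits of homomorphisms $\xi\colon A_w\to\T^n$ that vanish on no root of $\Phi_w$. \qed
\end{lemma}

In particular, if $w$ is admissible, then $(1-w)P_w$ contains no root. In a classical factor of $\Phi_w$ the coordinate vectors $e_i$ define weights. So $we_i=\pm e_j$ is impossible for $j\neq i$, and in type $C$ so is $we_i=-e_i$. This excludes factors of type $A$ and $C$, and forces $w=-1$ on factors of type $B$ and $D$. A subdiagram of a connected Dynkin diagram has at most one component not of type $A$, so $\Phi_w$ is irreducible if $w\neq1$. We also recover $\QQ=0$ for $SU(m)$ and $Sp(k)$.

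A subgroup that is admissible for a parabolic subsystem remains admissible for $\Phi$, since its fixed point can be moved orthogonally to the subsystem. So relations may be transported from parabolic subsystems.

\section{Commuting $n$-tuples in spin groups}\label{sec:spin}

Let $G=Spin(m)$ with $m\geqslant7$ and $\ell=\lfloor m/2\rfloor$. A point $x\in T^n$ is a tuple $(u_1,\dots,u_\ell;h)$ in $\T^n$ with $2h=\sum u_i$. It is regular if $u_i\neq\pm u_j$ for $i\neq j$ and, for odd $m$, all $u_i\neq0$. Admissible elements of $W$ are sign changes. The sign change on a set $J$ of indices fixes $x$ if and only if $2u_j=0$ for $j\in J$ and $\sum_Ju_j=0$.

Identify the $2$-torsion of $\T^n$ with $\F_2^n$. Call $\Sigma\subseteq\F_2^n$ \emph{null} if its sum is zero and, in addition, $0\notin\Sigma$ for odd $m$ and $|\Sigma|$ is even for even $m$. The null sets form a vector space $\mathcal N$ of dimension $2^n-1-n$. The stabilizer of a regular point is the group of null subsets of $\{u_1,\dots,u_\ell\}\cap\F_2^n$. If $|J|<\ell$, then $P\cap Y_w=\Z^J$. By Lemma \ref{lem:classes} the conjugacy classes then correspond to the sets $\Sigma=\{u_j\mid j\in J\}$, and we denote them by $[\Sigma]$. These symbols are additive on null sets whose union has at most $\ell$ elements.

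Each orbit of regular points with stabilizer exactly $\{\pm1\}$ contributes a direct summand $\Z/2$ to $\QQ$. At such a point $\{u_1,\dots,u_\ell\}$ is a minimal non-empty null set. The number of these points is $2^nI_{\ell-1}$ for odd $m$, it is $4^nI_{\ell-2}$ if $4\mid m$, and it is zero otherwise. Dividing by $|W|/2$ gives $\sigma_m$ summands.

The complementary summand $\QQ^\circ$ is generated by the minimal null sets with fewer than $\ell$ elements. Adjoining the sum of two elements (three, for even $m$) splits such a set into two smaller ones, unless it has three (respectively four) elements. So $\QQ^\circ$ is generated by triples $\{a,b,a+b\}$ for odd $m$ and by affine planes for even $m$.

For $m=7,8$ there are no such generators of size less than $\ell$. Two distinct non-empty null sets have a union of at least five elements for odd $m$, and at least six for even $m$. Hence for $m=9,10$ all regular stabilizers have order at most $2$. The generators then form a basis over $\F_2$, and their number is $\gb22$ and $2^{n-2}\gb22$, respectively.

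Let $m\geqslant11$. For independent $a,b$, let $c(a,b)$ be the class of $\{a,b,a+b\}$, with $0$ adjoined if $m$ is even. For dependent $a,b$ put $c(a,b)=0$. If $a,b,d$ are independent, then
\[
c(a,b)+c(a+b,d)=[\{a,b,d,a+b+d\}]=c(b,d)+c(a,b+d),
\]
since each relation involves only five points (six, for even $m$). In particular the values of $c$ generate $\QQ^\circ$. On any $2$-dimensional subspace $c$ is bilinear. So $c$ is a symmetric $2$-cocycle with $c(a,a)=0$. The extension of $\F_2^n$ by $\QQ^\circ$ that it defines has exponent $2$ and splits. Thus $c(a,b)=f(a)+f(b)+f(a+b)$ for some function $f$. The surjection $\QQ^\circ\to\mathcal N$, $[\Sigma]\mapsto\Sigma$, now has the left inverse $\Sigma\mapsto\sum_{u\in\Sigma}f(u)$. This proves the spin rows of Table \ref{table:main}.

\section{Commuting $n$-tuples in exceptional groups}\label{sec:exc}

Let $G$ be exceptional of rank $r$. By the norm of a vector we mean its squared length, and long roots have norm $2$. Table \ref{table:types} lists certain classes $w$. The symbol $\Psi[k]$ means that $\Phi_w=\Psi$ and that $w$ has order $k$. The characteristic polynomials on $Y_w$, written with cyclotomic polynomials $\phi_k$, and the orders $z$ of the centralizers in $W(\Phi_w)$ come from Carter's tables \cite{Ca}. The groups $B_w$ and the last column are justified below.

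\begin{table}[ht]
\centering\def\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
type&polynomial&$\tr(1-w)$&$B_w$&$z$&$\nu$ if $\Phi_w=\Phi$\\\hline\hline
$G_2[2]$&$\phi_2^2$&4&$(\Z/2)^2$&12&$\gb22$\\
$B_3[2]$&$\phi_2^3$&6&$(\Z/2)^2$&&\\
$D_4[2]$&$\phi_2^4$&8&$(\Z/2)^2$&&\\
$F_4[2]$&$\phi_2^4$&8&$(\Z/2)^4$&1152&$35\gb42$\\
$D_6[2]$&$\phi_2^6$&12&$(\Z/2)^4$&&\\
$E_7[2]$&$\phi_2^7$&14&$(\Z/2)^6$&2903040&$13888\cdot2^n\gb62$\\
$E_8[2]$&$\phi_2^8$&16&$(\Z/2)^8$&&\\
$F_4[3]$&$\phi_3^2$&6&$(\Z/3)^2$&72&$\gb23$\\
$E_6[3]$&$\phi_3^3$&9&$(\Z/3)^2$&648&$3^{n-2}\gb23$\\
$E_8[3]$&$\phi_3^4$&12&$(\Z/3)^4$&155520&$234\gb43$\\
$E_7[4]$&$\phi_2^3\phi_4^2$&10&$(\Z/4)^2$&768&$8^{n-2}\gb22$\\
$E_8[4]$&$\phi_2^4\phi_4^2$&12&$(\Z/4)^2\oplus(\Z/2)^2$&18432&$35\cdot4^{n-2}\gb42$\\
$E_8[4]'$&$\phi_4^4$&8&&&\\
$E_8[5]$&$\phi_5^2$&10&$(\Z/5)^2$&600&$\gb25$\\\hline
\end{tabular}
\vspace{8pt}
\caption{Admissible elements of prime power order. Blank entries are not needed.}\label{table:types}
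\end{table}

\subsection{Admissible elements}
In type $E$, identify $\ti$ with $\ti^*$. The pairing $\langle\lambda,\mu\rangle=((1-w)^{-1}\lambda,\mu)\in\T$ on $\Z\Phi_w$ is alternating, because $((1-w)^{-1}\lambda,\lambda)=|\lambda|^2/2$. Its radical is $(1-w)P_w$, so it is non-degenerate on $B_w$. This is the form studied by Reeder \cite{Re}. If $\gamma\in\Gamma$ has linear part $w$ and fixes $x$, define
\[
\cs(\gamma)=\sum_{i<j}(x_i,(1-w)x_j)\,e_i\wedge e_j\in\Lambda^2\Z^n\otimes\T,
\]
an analogue of the Chern--Simons invariant in \cite{BFM}. Since $(1-w)x_j\in\Lambda$, it depends only on the conjugacy class of $\gamma$ and is additive on each $\Gamma_x$. Hence it is defined on $\QQ$. Suppose that $B_w\cong(\Z/k)^2$ and that $\xi$ sends a symplectic basis to $a/k,b/k$. Then $\cs(\gamma)=\frac1k a\wedge b$.

\begin{lemma}\label{lem:types}
Every admissible $w\neq1$ of prime power order occurs in Table \ref{table:types}. For all listed types except $E_8[2]$ and $E_8[4]'$, a homomorphism $\xi$ vanishes on no root if and only if it is injective on $B_w$.
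\end{lemma}

\begin{proof}
Classical $\Phi_w$ were treated in Section \ref{sec:quotient}. By \cite{Ca}, the elliptic classes of prime power order missing from the table are
\[
G_2\colon\phi_3;\quad F_4\colon\phi_2^2\phi_4,\ \phi_4^2,\ \phi_8;\quad E_6\colon\phi_9;\quad E_7\colon\phi_2\phi_4\phi_8;\quad E_8\colon\phi_8^2,\ \phi_2^2\phi_4\phi_8,\ \phi_3\phi_9.
\]
In $G_2$, the map $1-w$ sends short roots to long roots. In $F_4$, every $2$-element is conjugate into $W(B_4)$, and the argument for classical types applies. Next, the pigeonhole principle gives:
\begin{equation}\label{eq:pigeon}
\text{if $\Phi_w$ contains $A_k$ and $\xi$ vanishes on no root, then $|\xi(B_w)|>k$.}
\end{equation}
This excludes $\phi_9$, $\phi_2\phi_4\phi_8$ and $\phi_8^2$, for which $|B_w|=1,4,4$. The square of $\phi_2^2\phi_4\phi_8$ has order $4$ and $\dim Y_{w^2}=6$, so it is not admissible. Finally $\phi_3\phi_9$ is the $9$-cycle in $W(A_8)$, and $1-w$ sends the weight $e_1+e_2+e_3$ of $E_8$ to a root.

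Now let $w$ be in the table. Its eigenvalues $\zeta\neq1$ satisfy $|1-\zeta|^2\geqslant4,3,2,\frac43$ for orders $2,3,4,5$. The minimal norm of $P_w$ is $\frac23$ for $G_2$, $\frac34$ for $B_3$, $1$ for $D_4,D_6,F_4$, and greater than $1$ in type $E$. So the non-zero vectors of $(1-w)P_w$ have norm greater than $2$, and roots are non-zero in $B_w$. It remains to show that each subgroup of prime order contains the class of a root.

If $w$ has prime order, $B_w$ is determined by its order. For $B_w=(\Z/p)^2$ the claim follows from \eqref{eq:pigeon}, as $\Phi_w$ contains $A_p$. For $F_4[2]$, $D_6[2]$ and $E_7[2]$ it is classical that the roots represent all $15$, $15$ and $63$ non-zero classes. For $E_8[3]$, norms in $(1-w)P$ are multiples of $6$, so distinct congruent roots have inner product $-1$. Each class thus contains at most three of the $240$ roots, and all $80$ non-zero classes occur.

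For $E_7[4]$ and $E_8[4]$, the element $w^2$ has type $D_4[2]$, since $(1-w^2)P\subseteq(1-w)P$ contains no root. Write $y=y'+y''$ according to $Y_w=Y_{w^2}\oplus\ker(1+w)$. Then
\begin{equation}\label{eq:norm}
|(1-w)y|^2=2|y'|^2+4|y''|^2.
\end{equation}
Some root $\alpha$ lies in neither summand. It has $|\alpha'|^2=|\alpha''|^2=1$, so $2(1-w)^{-1}\alpha$ has norm $3$ and is not in $P_w$. Hence $B_w$ has exponent $4$. Its order, $16$ or $64$, and the non-degenerate alternating form now determine its structure. The roots in either summand have order $2$ in $B_w$. A subsystem $A_2$ in $Y_{w^2}$ gives three classes. For $E_8[4]$, the twelve pairs of roots in $\ker(1+w)$ give twelve more, all fifteen being distinct by \eqref{eq:norm}. These are all the elements of order $2$.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $\Omega\leqslant W$ be an admissible $p$-group and $w\in\Omega$.
\begin{itemize}
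\item[(i)] Unless $(G,p)$ is $(E_7,2)$, $(E_8,2)$ or $(E_8,3)$, we have $|\Omega|\leqslant p$.
\item[(ii)] We have $\Omega=\langle w\rangle$ if $G=E_7$ and $w$ has type $D_6[2]$, $E_7[2]$ or $E_7[4]$, and also if $G=E_8$ and $w$ has type $E_7[2]$, $E_8[3]$ or $E_8[4]$.
\item[(iii)] If $G=E_8$ and $w$ has type $E_7[4]$, then so do all elements of $\Omega$ of determinant $-1$. The other non-trivial elements have type $D_4[2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d(g)=-\tr(g)=\tr(1-g)-r$. Table \ref{table:types} shows that $d(g)\geqslant0$ for $1\neq g\in\Omega$, while
\begin{equation}\label{eq:trace}
\sum_{1\neq g\in\Omega}d(g)=r-|\Omega|\dim\ti^\Omega\leqslant r.
\end{equation}
This gives (i). For $(E_6,2)$ one also uses that $\ti^\Omega\neq0$, which holds because $W(D_5)$ has odd index.

For $(E_7,2)$ the values of $d$ on $D_4[2]$, $E_7[4]$, $D_6[2]$, $E_7[2]$ are $1,3,5,7$. The only exception to (ii) that \eqref{eq:trace} allows is $\Omega=\{1,g,g',-s_\alpha\}$ with $g,g'$ of type $D_4[2]$ and $\ti^\Omega=0$. Then $\alpha$ lies in both $\Phi_g$ and $\Phi_{g'}$, and the complements of $\alpha$ in $Y_g$ and $Y_{g'}$ are orthogonal. Roots $\beta\in\Phi_g$ and $\beta'\in\Phi_{g'}$ with $(\alpha,\beta)=(\alpha,\beta')=1$ would have $(\beta,\beta')=\frac12$, which is impossible.

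Let $G=E_8$. The case $E_8[3]$ is immediate from \eqref{eq:trace}. The types of determinant $-1$ are $E_7[2]$ and $E_7[4]$, with $d=6$ and $d=2$. If present, they make up half of $\Omega$. This proves (ii) for $E_7[2]$. In (iii) it shows that $\Omega=\langle w\rangle$, or that $\Omega$ has four elements of type $E_7[4]$ and three with $d=0$. The latter have type $D_4[2]$, because the square of $E_8[4]'$ has $d=8$.

If $w$ has type $E_8[4]$, then likewise any $g\in\Omega\setminus\{1,w^{\pm1}\}$ has type $D_4[2]$. By Lemma \ref{lem:types}, a regular fixed point $x\colon P\to\T^n$ of $\Omega$ has kernel $(1-w)P$, so $(1-g)P\subseteq(1-w)P$. The first lattice is spanned by vectors of norm $4$. By \eqref{eq:norm}, all vectors of norm $4$ in the second lie in $Y_{w^2}$. So $g=w^2$.
\end{proof}

\subsection{Counting conjugacy classes}
For each type, let $\nu$ be the number of conjugacy classes of cyclic subgroups of $\Gamma$ generated by an admissible element $\gamma$ of that type. We postpone $E_8[2]$ and $E_8[4]'$.

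Suppose first that $\Phi_w=\Phi$, and let $w$ have order $k$, a power of $p$. A regular point $x\in(T^w)^n$ is annihilated by $k$. Its stabilizer is a $p$-group, because for an element $g$ of prime order $q\neq p$ fixing $x$, the restriction of $x$ to $A_g$ would vanish. By Lemma \ref{lem:groups} the stabilizer is $\langle w\rangle$. In particular, distinct generators of $\langle\gamma\rangle$ are not conjugate in $\Gamma$. In a Weyl group all generators of a cyclic subgroup are conjugate, so $|N_W(\langle w\rangle)|=\varphi(k)z$. Since $|A_w/B_w|=|Z(G)|$, we obtain
\[
\nu=\frac{k\,|Z(G)|^n}{\varphi(k)\,z}\cdot\#\{\text{injections }B_w\to\T^n\}.
\]
The number of injections is $|GL_j(\F_p)|\gb jp$ for $(\Z/p)^j$. For the two groups of exponent $4$ it is $4^nI_2$ and $4^nI_4$. This gives the last column of Table \ref{table:types}.

Now suppose that $\Phi_w\neq\Phi$. The group $A_w/B_w$ embeds in both $P/\Z\Phi$ and $P_w/\Z\Phi_w$, so it vanishes except possibly for $D_4$ and $D_6$ in $E_7$. It vanishes for $D_4$ too, whose weights have integral norm, unlike the weights of $E_7$ outside the root lattice. There are three cases.

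(a) \emph{Types $B_3[2]$, $D_4[2]$, $E_6[3]$, $E_7[4]$.} Here $Z_W(w)$ acts on $A_w=(\Z/k)^2$ as $SL_2(\Z/k)$. For $k=2$ a subgroup $W(A_2)$ already does so. For $k=3,4$ the action preserves the alternating form. Its image has index at most $2$ in $GL_2(\Z/k)$, because $\nu=1$ for the system $\Phi_w$ and $n=2$. So the admissible classes correspond to the bivectors $a\wedge b$ over $\Z/k$ with $a,b$ independent modulo $p$. We denote them by $[a\wedge b]_k$. In type $E$ they are distinguished by $\cs$. For prime $k$ we get $\nu=\gb2k$.

(b) \emph{Type $E_7[2]$ in $E_8$.} The centralizer acts on $A_w=\F_2^6$ as $W(E_7)/\{\pm1\}=Sp_6(\F_2)$. Thus $\nu=I_6/|Sp_6(\F_2)|=13888\gb62$.

(c) \emph{Type $D_6[2]$ in $E_7$.} Here $B_w$ has index $2$ in $A_w$, the other coset containing a half-spin weight. The centralizer $W(D_6)\times W(A_1)$ acts through $W(D_6)/\{\pm1\}$, of order $11520$. The symmetric group acts faithfully on $B_w$, and the sign change on $J$ moves the half-spin weight by $\sum_Je_j\in B_w$. So the action on admissible $\xi$ is free, and $\nu=2^nI_4/11520=28\cdot2^{n-4}\gb42$.

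In the situation of Lemma \ref{lem:groups}(i), Lemma \ref{lem:presentation} now shows that each class of admissible subgroups of order $p$ contributes one summand $\Z/p$. This proves all remaining entries of Table \ref{table:main} except those for $(E_7,2)$, $(E_8,2)$ and $(E_8,3)$.

\subsection{The cases $E_7$ and $E_8$ and the end of the proof of Theorem \ref{thm:C}}
In these three cases, let $\DD\leqslant\QQ$ be generated by the classes $[a\wedge b]_p$. Note that $GL_n(\Z)$ acts on the presentation of $\QQ$ and maps onto $GL_n(\Z/k)$ for $k\leqslant4$.

\begin{lemma}\label{lem:bilinear}
The invariant $\cs$ identifies $\DD$ with $\Lambda^2\F_p^n$.
\end{lemma}

\begin{proof}
Put $[a\wedge b]_p=0$ for dependent $a,b$. It suffices to prove
\[
[a\wedge b]_p+[a\wedge c]_p=[a\wedge(b+c)]_p,
\]
for then we have a surjection $\Lambda^2\F_p^n\to\DD$ with left inverse $\cs$. If $a,b,c$ are dependent, the relation holds within a cyclic group. Suppose that they are independent. For $p=2$ it is the relation among the null subsets of $\{0,a,b,a+b,c,a+c\}$ in a parabolic subsystem $D_6$.

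For $p=3$ use $SU(9)/(\Z/3)\leqslant E_8$, and index the nine coordinates by $\Omega=(\Z/3)^2$. Take a generator of the center and the diagonal matrices given by two independent characters of $\Omega$. This triple is regular and is fixed by the translation action of $\Omega$. By Lemma \ref{lem:groups}(ii), all non-trivial elements of $\Omega$ have type $E_6[3]$. Their invariants form a plane of decomposable bivectors, which must be spanned by some $a\wedge b$ and $a\wedge c$. This proves one instance of the relation, and $GL_n(\Z)$ gives all others.
\end{proof}

By Lemma \ref{lem:groups}(ii), the $3$-primary part for $E_8$ is therefore $\DD\oplus(\Z/3)^{234\gb43}$.

Let $p=2$, and write $\QQ_{(2)}$ for the $2$-primary part. Every $[a\wedge b]_2$ is twice a class of type $E_7[4]$, so $\DD\subseteq2\QQ_{(2)}$. To obtain the last entries of Table \ref{table:main}, it is thus enough to prove that $\QQ_{(2)}/\DD$ is an $\F_2$-vector space of dimension $\tau_7$ or $\tau_8$. For $E_7$ this follows from Lemma \ref{lem:groups}(ii): a basis is given by the classes of cyclic groups of types $E_7[4]$, $D_6[2]$ and $E_7[2]$.

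Let $G=E_8$. A class of type $D_6[2]$ comes from a null set of size six in a parabolic subsystem $D_7$. By Section \ref{sec:spin} it lies in $\DD$.

Next consider $w=-1$. We use the classical identification of $W/\{\pm1\}$ with the orthogonal group of $P/2P$, in which the roots give the $120$ non-singular vectors. A homomorphism $\xi\colon P/2P\to\F_2^n$ is admissible exactly when $U=\ker\xi$ is totally singular. Its stabilizer in the orthogonal group is $\{g\mid\operatorname{im}(1-g)\subseteq U\}\cong\Lambda^2U$. If $\dim U\leqslant1$, the stabilizer in $W$ is $\{\pm1\}$. There are $135$ singular lines, so these points contribute $2(I_8+135I_7)/|W|$ summands $\Z/2$.

If $\dim U\geqslant2$, the stabilizer is generated by the subgroups belonging to the planes in $U$. For $g$ of type $D_4[2]$, the image of $1-g$ in $P/2P$ is a totally singular plane. By Witt's theorem every such plane arises in this way, and its subgroup in $W$ is $\{\pm1,\pm g\}$. Since $-g$ also has type $D_4[2]$, the whole stabilizer maps into $\DD$. This includes every element of type $E_8[4]'$, whose square is $-1$.

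The remaining generators have type $E_7[2]$, $E_8[4]$ or $E_7[4]$. By Lemma \ref{lem:groups}(ii), each class of cyclic groups of the first two types contributes a summand $\Z/2$ to $\QQ_{(2)}/\DD$. By Lemma \ref{lem:groups}(iii), the only relations modulo $\DD$ on the $[a\wedge b]_4$ are that they are annihilated by $2$, and that certain symbols with the same reduction modulo $2$ are equal. We claim that all symbols with the same reduction are equal. They then contribute $\gb22$ dimensions, and the total is $\tau_8$.

By symmetry in $a$ and $b$, it suffices to show that $[a\wedge b]_4\equiv[a\wedge(b+2c)]_4$ modulo $\DD$. If $a,b,c$ are dependent modulo $2$, the two symbols agree up to sign. Otherwise $n\geqslant3$, and by the action of $GL_n(\Z)$ one instance is enough. Use the subgroup
\[
(SU(8)\times SU(2))/\langle(i,-1)\rangle\leqslant E_8,
\]
whose center is cyclic of order $4$. Index the eight coordinates by $\Omega=\Z/4\times\Z/2$, and let $\chi_1,\chi_2$ be faithful characters of its two factors. Let $\Omega$ act by translation on these coordinates, and through $\chi_1^2$ by the Weyl group of $SU(2)$. It fixes the regular triple consisting of a generator of the center and the elements
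\[
(\operatorname{diag}\chi_1,\operatorname{diag}(i,-i)),\qquad(\operatorname{diag}\chi_2,1).
\]
Lift $\Omega$ to $\Gamma$, with generators $\gamma$ and $g$ of orders $4$ and $2$. Then $\gamma$ has type $E_7[4]$, and $\gamma^2,g,\gamma^2g$ have type $D_4[2]$. As in Lemma \ref{lem:bilinear}, we may write $\cs(\gamma)=\frac14a\wedge b$ and $\cs(g)=\frac12a\wedge c$ with $a,b,c$ independent modulo $2$. Hence
\[
[a\wedge(b+2c)]_4=[\gamma g]=[a\wedge b]_4+[a\wedge c]_2.
\]
This proves the claim, and with it Theorem \ref{thm:C}. \qed

\end{document}
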